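\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\begin{document}

\begin{center}
{\Large \bf An elementary proof of the}

\medskip
{\Large \bf Hwang--Yamaguchi rigidity theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Extending Landsberg's results in rank 2 ([L1], [L2]), Hwang and Yamaguchi obtained the following characterization ([HY, Theorem 1]). Here and below, manifolds are connected and submanifolds need not be closed.

\medskip
{\bf Theorem A (Hwang--Yamaguchi)} {\it Let $H \subset \PP_N$ be a compact Hermitian symmetric space, embedded equivariantly and non-degenerately, none of whose irreducible factors is a projective space or a hyperquadric. Let $M \subset \PP_N$ be a complex submanifold of the same dimension. Suppose that the integer-valued differential invariants of $M$ are constant near a point $x$, and that the fundamental forms of $M$ at $x$ are isomorphic to those of $H$. Then a projective transformation carries $M$ onto an open subset of $H$.}

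\medskip
We give a short proof of this theorem from textbook representation theory. Write $F_y=\bigoplus_r F^r_y$ for the fundamental forms of $M$ at $y$, and $\aut(F_y) \subset \gl(T_yM)$ for the Lie algebra of their stabilizer. We prove Theorem A in the following form, which names the invariants that are needed.

\medskip
{\bf Theorem 1} {\it Let $H \subset \PP_N$ be as in Theorem A, and let $M \subset \PP_N$ be a complex submanifold of the same dimension. Suppose that $\dim F^r_y$, for each $r$, and $\dim \aut(F_y)$ are constant for $y$ near $x$, and that $F_x$ is isomorphic to the fundamental forms of $H$. Then a projective transformation carries $M$ onto an open subset of $H$.}

\medskip
A few more lines give the next statement, which contains the characterization of Segre varieties in [HY, Theorem 2].

\medskip
{\bf Theorem 2} {\it Theorem 1 also holds for the Segre product $H=H_0 \times \PP_{n_1} \times \cdots \times \PP_{n_m}$, where every $n_j \geq 2$ and $H_0$ is a point or is as in Theorem A.}

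\medskip
The proof in [HY] has three substantial inputs: Se-ashi's equivalence theory for linear differential equations of finite type [S], his determination of the prolongation of their symbols, and Kostant's theorem on Lie algebra cohomology [K]. Landsberg [L3] recast the argument in terms of moving frames. Landsberg and Robles ([LR1], [LR2]) and Doubrov, Machida and Morimoto [DMM] extended it to other homogeneous varieties, by means of filtered exterior differential systems and extrinsic Cartan connections respectively. All the proofs of Theorem A that we know depend on Kostant's theorem.

Our proof uses none of the three inputs. Its one tool is Harish-Chandra's presentation of an irreducible module by generators and relations, whose short proof we recall. Applied to the space spanned by $H$, the presentation shows that the fundamental forms of $M$ cannot vary near $x$. Applied to the summands of the endomorphisms of that space, it solves the linear equation that arises when one corrects a moving frame. Finitely many corrections of a single frame then finish the proof.

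Several ideas are borrowed. Correcting a frame degree by degree is Cartan's method, and it underlies all the works just cited. Proposition 3 below is, in other language, the vanishing theorem of [SYY] and [HY], and the inequality in Lemma 3 is the one used there. The link between the relations of a module and its first cohomology is familiar from the first step of the resolution in [BGG]. Our contribution is to show that these relations alone, used directly, suffice for the whole of Theorem A.

Section 2 constructs a frame from the fundamental forms. Section 3 describes the fundamental forms of $H$ and proves that those of $M$ are locally constant. Section 4 corrects the frame and proves the two theorems.

\section{Fundamental forms as leading terms}

Let $M \subset \PP_N$ be a submanifold and $x \in M$. Identify a connected neighborhood $U$ of $x$ with an open subset of a vector space $V$, and trivialize the hyperplane bundle over $U$. We will shrink $U$ when necessary. The linear forms on $\PP_N$ restrict to a space $\Sigma$ of holomorphic functions on $U$. Let $\Sigma^r_y \subset \Sigma$ consist of those vanishing to order at least $r$ at $y$. For $\sigma \in \Sigma^r_y$ we have
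$$\sigma(y+v)=p(v)+O(|v|^{r+1}), \qquad p \in \Sym^r V^*,$$
and we call $p$ the $r$-th term of $\sigma$ at $y$. These terms make up the {\bf $r$-th fundamental form} $F^r_y \cong \Sigma^r_y/\Sigma^{r+1}_y$. Thus $F_y=\bigoplus_r F^r_y$ is a graded subspace of the polynomial ring $\C[V]$, of the same dimension as $\Sigma$. Two such subspaces are {\bf isomorphic} if they differ by a linear change of variables.

Assume from now on that each $\dim F^r_y$ is constant on $U$. Then the $\Sigma^r_y$ and the $F^r_y$ form holomorphic vector bundles, being kernels and images of jet maps of constant rank. Near $x$, the surjections $\Sigma^r_y \to F^r_y$ have holomorphic splittings. The last assertion of the following lemma goes back to Cartan.

\medskip
{\bf Lemma 1} {\it Let $r \geq 1$, and let $\sigma_y \in \Sigma^r_y$ depend holomorphically on $y$, with $r$-th term $p_y$. The derivative of the map $y \mapsto \sigma_y \in \Sigma$ in a direction $\xi \in V$ lies in $\Sigma^{r-1}_y$, and its $(r-1)$-th term is $-\partial_\xi p_y$. In particular, $F_y$ is stable under differentiation.}

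\medskip
{\it Proof}. Differentiate $\sigma_y(z)=p_y(z-y)+O(|z-y|^{r+1})$ with respect to $y$, keeping $z$ fixed. The derivatives of the coefficients of $p_y$ and of the remainder contribute only $O(|z-y|^r)$. $\Box$

\medskip
Let $S=\bigoplus_r S_r \subset \C[V]$ be a finite-dimensional graded subspace stable under differentiation. Let $\gl(S)_k$ denote the endomorphisms that raise degrees by $k$. We let $X \in V$ act on $S$ as $-\partial_X \in \gl(S)_{-1}$. A holomorphic map $\theta: U \to GL(V)$ can then be regarded as a 1-form $\xi \mapsto \theta_y(\xi)$ with values in $V$, and hence in $\gl(S)_{-1}$.

\medskip
{\bf Proposition 1} {\it Suppose that $F_y=\{s \circ \theta_y \mid s \in S\}$ for a holomorphic map $\theta: U \to GL(V)$. Then near $x$ there is a holomorphic family of linear isomorphisms $A_y: S \to \Sigma$ such that
\begin{equation}\label{frame}
A_y(S_{\geq 1})=\Sigma^1_y, \qquad A^{-1}dA=\theta+\omega_0+\omega_1+\cdots,
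\end{equation}
where $\omega_k$ is a 1-form with values in $\gl(S)_k$.}

\medskip
{\it Proof}. For $s \in S_r$, use the splittings to define $A_ys \in \Sigma^r_y$ with $r$-th term $s \circ \theta_y$. Then $A_y$ maps $S_{\geq r}$ isomorphically onto $\Sigma^r_y$ for every $r$. If $s \in S_r$ with $r \geq 1$, then by Lemma 1, $dA(\xi)s$ lies in $\Sigma_y^{r-1}$ and has $(r-1)$-th term
$$-\partial_\xi(s \circ \theta_y)=(-\partial_{\theta_y(\xi)}s) \circ \theta_y.$$
Hence $A^{-1}dA(\xi)s \equiv -\partial_{\theta_y(\xi)}s$ modulo $S_{\geq r}$. For $r=0$ this congruence is trivial. $\Box$

\medskip
A family $A$ satisfying (\ref{frame}) will be called a {\bf frame}.

\section{Local constancy of the fundamental forms}

In this section $H \subset \PP_N$ is any compact Hermitian symmetric space, embedded equivariantly and non-degenerately. We use its standard description. The holomorphic vector fields on $H$ form a semi-simple Lie algebra $\fl=\fl_{-1} \oplus \fl_0 \oplus \fl_1$, graded by the eigenvalues of an element $Z$ of a Cartan subalgebra $\fh \subset \fl_0$. The set $\Delta$ of simple roots can be chosen so that $\alpha(Z) \in \{0,1\}$ for all $\alpha \in \Delta$. The subset $\Delta_1$ on which $\alpha(Z)=1$ contains one root from each simple ideal. For $\alpha \in \Delta$, let $h_\alpha$ be the coroot and $f_\alpha$ a root vector for $-\alpha$.

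Put $V=\fl_{-1}$, an abelian subalgebra. The negative root vectors span $\fn=V \oplus \fn_0$, where $\fn_0=\fn \cap \fl_0$. A finite-dimensional $\fl_0$-module on which $\fh$ acts diagonalizably is completely reducible, since $\fl_0$ is reductive with center in $\fh$.

We have $\PP_N=\PP W$ for a faithful irreducible $\fl$-module $W$, and $H$ is the orbit of the line through a highest weight vector $w$. The stabilizer of this line is $\fl_0 \oplus \fl_1$. Write $bw=\mu(b)w$ for $b \in \fl_0$. The vectors $\exp(v)w$, $v \in V$, span $W$, so we may identify $S:=W^*$ with a subspace of $\C[V]$ by
$$s(v)=\langle \exp(v)w, s \rangle$$
(compare [S], [LM], [FH]). Elements $X \in V$ and $b \in \fl_0$ then act by
$$Xs=-\partial_X s, \qquad (bs)(v)=-ds_v([b,v])-\mu(b)s(v).$$
The same formulas make all of $\C[V]$ a $(V \oplus \fl_0)$-module. Since $Z$ acts on polynomials of degree $r$ as the scalar $r-\mu(Z)$, the subspace $S$ is graded and $\gl(S)_k$ is the $k$-eigenspace of $\operatorname{ad} Z$. The chart $v \mapsto [\exp(v)w]$ shows that $S_r$ is the $r$-th fundamental form of $H$ at $[w]$.

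Let $E$ be a finite-dimensional irreducible $\fl$-module with a highest weight vector $e$ of weight $\lambda$. For $\alpha \in \Delta$,
\begin{equation}\label{weight}
\lambda-(\lambda(h_\alpha)+1)\alpha \ \mbox{ is not a weight of } E,
\end{equation}
because its reflection in $\alpha$ is $\lambda+\alpha$. Hence $f_\alpha^{\lambda(h_\alpha)+1}e=0$. These relations generate all the others ([H, Theorem 21.4]):

\medskip
{\bf Theorem 3 (Harish-Chandra)} {\it Let $e'$ be a vector in an $\fn$-module $E'$ such that $f_\alpha^{\lambda(h_\alpha)+1}e'=0$ for all $\alpha \in \Delta$. Then there is an $\fn$-homomorphism $E \to E'$ sending $e$ to $e'$.}

\medskip
{\it Proof}. Identify the enveloping algebra ${\cal U}(\fn)$ with the Verma module of highest weight $\lambda$. The elements $f_\alpha^{\lambda(h_\alpha)+1}$ are weight vectors killed by the positive root vectors, so the left ideal $J$ that they generate is a proper $\fl$-submodule. On ${\cal U}(\fn)/J$ the positive root vectors are locally nilpotent. So is each $f_\alpha$, because a power of it kills the generator and $\operatorname{ad} f_\alpha$ is nilpotent. The set of weights is therefore invariant under the Weyl group, and being bounded above by $\lambda$, it is finite. Thus ${\cal U}(\fn)/J$ is a finite-dimensional highest weight module, and so it is $E$. The required map is $ae \mapsto ae'$ for $a \in {\cal U}(\fn)$. $\Box$

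\medskip
{\bf Lemma 2} {\it Let $P \subset \C[V]$ be a $(V \oplus \fl_0)$-submodule that is isomorphic to $S$ as an $\fl_0$-module. Then $P=S$.}

\medskip
{\it Proof}. Evaluation at $0$ is an element $\delta \in P^*$ of weight $\mu$. Since $P^*$ has the same weights as $W$, (\ref{weight}) gives $f_\alpha^{\mu(h_\alpha)+1}\delta=0$ for all $\alpha \in \Delta$. By Theorem 3 there is an $\fn$-homomorphism $\varphi: W \to P^*$ with $\varphi(w)=\delta$. For $p \in P$,
$$p(v)=\langle \exp(v)\delta, p \rangle=\langle \exp(v)w, \varphi^*p \rangle .$$
So $P \subset S$, and the dimensions are equal. $\Box$

\medskip
We combine this with the usual slice argument (cf.\ [Lu]), for which the implicit function theorem is enough.

\medskip
{\bf Proposition 2} {\it In the setting of Section 2, suppose that $F_x=S$ and that $\dim \aut(F_y)$ is constant. Then near $x$ there is a holomorphic map $\theta: U \to GL(V)$ with $F_y=\{s \circ \theta_y \mid s \in S\}$.}

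\medskip
{\it Proof}. Let ${\cal G}=\prod_r Gr(\dim S_r, \Sym^r V^*)$. Choose $\fl_0$-stable complements $S'_r$ to $S_r$ in $\Sym^r V^*$. Taking graphs identifies $B=\bigoplus_r \Hom(S_r,S'_r)$ with a neighborhood of $S$ in ${\cal G}$. In this chart the action of $\fl_0$, through $\fl_0 \to \gl(V)$, is linear. For $\nu \in B$, let $T_\nu \subset B$ be the tangent space at $\nu$ to the $GL(V)$-orbit of $\nu$. The subspace $T_0$ is $\fl_0$-stable. Let $K$ be an $\fl_0$-stable complement to it.

The action map $GL(V) \times K \to {\cal G}$ is a submersion at $(1,0)$. So there are $\theta_y \in GL(V)$ and $\nu_y \in K$, holomorphic in $y$ and with $\nu_x=0$, such that $F_y=\{p \circ \theta_y \mid p \in P_y\}$, where $P_y$ is the graph of $\nu_y$. For $y$ near $x$ we still have $T_{\nu_y}+K=B$, while $\dim T_{\nu_y}=\dim T_0$ by hypothesis. Hence $T_{\nu_y} \cap K=0$.

But $\fl_0 \cdot \nu_y$ lies in both $T_{\nu_y}$ and $K$, so it is zero. Thus $P_y$ is an $\fl_0$-submodule isomorphic to $S$. It is stable under differentiation by Lemma 1, and Lemma 2 gives $P_y=S$. $\Box$

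\section{Correction of the frame}

The hypothesis on the factors of $H$ enters only through the inequality
\begin{equation}\label{ineq}
\lambda(Z)>\lambda(h_\alpha) \quad \mbox{for all } \alpha \in \Delta_1.
\end{equation}

{\bf Lemma 3} {\it If no irreducible factor of $H$ is a projective space or a hyperquadric, then every non-zero dominant weight $\lambda$ satisfies {\rm (\ref{ineq})}.}

\medskip
{\it Proof}. Write $Z=\sum_{\beta \in \Delta} a_\beta h_\beta$. In each simple ideal, the $a_\beta$ form a column of the inverse Cartan matrix, so they are positive. For $\alpha \in \Delta_1$, the number $a_\alpha$ is a diagonal entry. For the factors allowed, [H, 13.2, Table 1] gives:
$$\begin{array}{l|c}
\mbox{factor} & a_\alpha \\ \hline
\mbox{Grassmannian } Gr(p,p+q),\ p \geq 2,\ q \geq 3 & pq/(p+q) \\
\mbox{Lagrangian Grassmannian of } C_n,\ n \geq 3 & n/2 \\
\mbox{spinor variety of } D_n,\ n \geq 5 & n/4 \\
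\mbox{exceptional spaces of } E_6 \mbox{ and } E_7 & 4/3 \mbox{ and } 3/2
\end{array}$$
In every case $a_\alpha>1$. So every simple coroot has a positive coefficient in $Z-h_\alpha$, and $\lambda(Z-h_\alpha)>0$. $\Box$

\medskip
For an $\fl$-module $\Gamma$, let $\Gamma_k$ be the $k$-eigenspace of $Z$.

\medskip
{\bf Proposition 3} {\it Let $\Gamma$ be a finite-dimensional $\fl$-module such that the highest weight of each irreducible summand of $\Gamma^*$ satisfies {\rm (\ref{ineq})}. Let $k \geq 0$, and let $c: V \to \Gamma_k$ be a linear map with
\begin{equation}\label{sym}
X\,c(Y)=Y\,c(X) \quad \mbox{for all } X,Y \in V.
\end{equation}
Then there is $u \in \Gamma_{k+1}$ such that $c(X)=Xu$ for all $X \in V$.}

\medskip
{\it Proof}. We may assume that $\Gamma$ is irreducible. The solutions of (\ref{sym}) form an $\fl_0$-module, in which the maps $X \mapsto Xu$ form a submodule. The former is generated by its lowest weight vectors. So we may also assume that $\fn_0$ kills $c$, that is,
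\begin{equation}\label{inv}
b\,c(X)=c([b,X]) \quad \mbox{for all } b \in \fn_0,\ X \in V.
\end{equation}
Let $X \in V$ and $b \in \fn_0$ act on $\Gamma^* \oplus \C$ by
$$X(\eta,t)=(X\eta, \langle \eta, c(X) \rangle), \qquad b(\eta,t)=(b\eta,0).$$
By (\ref{sym}), the elements of $V$ act by commuting operators. By (\ref{inv}), the commutator of the operators $b$ and $X$ is the operator $[b,X]$. So $\Gamma^* \oplus \C$ is an $\fn$-module.

Let $e \in \Gamma^*$ be a highest weight vector, of weight $\lambda$. We check that $(e,0)$ satisfies the relations of Theorem 3. Let $\alpha \in \Delta$ and $m=\lambda(h_\alpha)$. If $\alpha \notin \Delta_1$, then $f_\alpha \in \fn_0$ and the relation is clear. If $\alpha \in \Delta_1$, then
$$f_\alpha^{m+1}(e,0)=(0, \langle f_\alpha^m e, c(f_\alpha) \rangle).$$
The two vectors paired here have $Z$-eigenvalues $\lambda(Z)-m>0$ and $k \geq 0$. These do not add up to zero, so the pairing vanishes.

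Hence there is an $\fn$-homomorphism $\Gamma^* \to \Gamma^* \oplus \C$ sending $e$ to $(e,0)$. As $e$ generates $\Gamma^*$ under $\fn$, it has the form $\eta \mapsto (\eta, -\langle \eta,u \rangle)$ for some $u \in \Gamma$. That it commutes with $X \in V$ means
$$\langle \eta, c(X) \rangle=-\langle X\eta, u \rangle=\langle \eta, Xu \rangle \quad \mbox{for all } \eta.$$
So $c(X)=Xu$, and we may replace $u$ by its component in $\Gamma_{k+1}$. $\Box$

\medskip
{\it Proof of Theorem 1}. Choose coordinates on $M$, with values in $V=\fl_{-1}$, such that $F_x=S$. Then $\dim \Sigma=\dim S=N+1$. So the ambient space of $M$ is the space of hyperplanes in $\Sigma$, and the point $y \in U$ is the hyperplane $\Sigma^1_y$. Propositions 2 and 1 provide a frame $A$. Put $\omega=A^{-1}dA$.

Let $\fg=\fl \oplus \C \cdot {\rm Id}$, and choose an $\fl$-stable decomposition $\gl(S)=\fg \oplus \Gamma$. By Schur's lemma $\Gamma$ has no trivial summand, so by Lemma 3 it satisfies the hypothesis of Proposition 3. The form $\theta$ takes values in $V \subset \fg$. We will correct $A$ until all of $\omega$ takes values in $\fg$.

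Let $k \geq 0$, and suppose that $\omega_j$ takes values in $\fg$ for $0 \leq j<k$. Let $\gamma$ be the $\Gamma_k$-component of $\omega_k$. Since $\fg$ is a subalgebra, the $\Gamma_{k-1}$-component of the identity $d\omega(\xi,\xi')+[\omega(\xi),\omega(\xi')]=0$ is
$$[\theta(\xi),\gamma(\xi')]=[\theta(\xi'),\gamma(\xi)].$$
This is (\ref{sym}) for $c=\gamma_y \circ \theta_y^{-1}$. By Proposition 3, $\gamma=[\theta,u]$ for a map $u: U \to \Gamma_{k+1}$. We can take $u$ holomorphic by choosing the solution in Proposition 3 to depend linearly on $c$.

Replace $A$ by $A(1-u)$. Since $u$ raises degrees by $k+1 \geq 1$, the operator $1-u$ is invertible and preserves $S_{\geq 1}$. The form $\omega$ becomes
$$(1-u)^{-1}\omega\,(1-u)-(1-u)^{-1}du \;\equiv\; \omega-[\theta,u] \pmod{\gl(S)_{\geq k+1}}.$$
So we again have a frame, and now $\omega_j$ takes values in $\fg$ for all $j \leq k$. As $\gl(S)_k=0$ for large $k$, after finitely many steps $\omega$ takes values in $\fg$.

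It follows that $A_x^{-1}A_y$ lies in the connected subgroup $G \subset GL(S)$ with Lie algebra $\fg$, for all $y \in U$. The $G$-orbit of the hyperplane $S_{\geq 1}=w^{\perp}$ is $H$. Therefore $\Sigma^1_y=A_y(S_{\geq 1})$ belongs to $A_x(H)$, the image of $H$ under the projective transformation induced by $A_x$. Thus $U \subset A_x(H)$. By the identity theorem $M \subset A_x(H)$, and $M$ is open in $A_x(H)$ because the dimensions agree. $\Box$

\medskip
{\it Proof of Theorem 2}. We only have to check (\ref{ineq}) for the highest weight $\lambda$ of a summand of $\Gamma^*$. As before, $\lambda \neq 0$. Write $\lambda=\sum_j \lambda_j$ and $Z=\sum_j Z_j$ according to the factors $H_0, \PP_{n_1}, \ldots, \PP_{n_m}$. Since all the $a_\beta$ are positive, $\lambda_j(Z_j)>0$ whenever $\lambda_j \neq 0$.

If $\alpha \in \Delta_1$ belongs to $H_0$, the proof of Lemma 3 applies. Suppose that $\alpha$ belongs to $\PP_{n_j}$. Under $\mathfrak{sl}_{n_j+1}$, the module $\gl(S)$ is a sum of trivial and adjoint modules, so $\lambda_j$ is zero or the highest root. As $n_j \geq 2$, in both cases $\lambda_j(Z_j)=\lambda_j(h_\alpha)$. It remains to see that $\lambda_i \neq 0$ for some $i \neq j$. Otherwise the corresponding summand of $\Gamma$ would commute with all the other simple ideals of $\fl$. By Schur's lemma it would lie in $\gl_{n_j+1} \subset \fg$, which is impossible. $\Box$

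\medskip
{\bf Remark} For $n_j=1$ the highest root takes the value $1$ on $Z_j$ and $2$ on $h_\alpha$, and the last argument fails. This cannot be repaired: Landsberg and Robles [LR1] showed that the Segre variety $\PP_1 \times \PP_n$ is not determined by its fundamental forms.

\bigskip
{\bf References}

\medskip

[BGG] Bernstein, I. N., Gelfand, I. M. and Gelfand, S. I.: Differential operators on the base affine space and a study of $\fg$-modules. In {\it Lie groups and their representations}. Halsted, New York (1975) 21-64

[DMM] Doubrov, B., Machida, Y. and Morimoto, T.: Extrinsic geometry and linear differential equations. SIGMA {\bf 17} (2021) 061

[FH] Fu, B. and Hwang, J.-M.: Euler-symmetric projective varieties. Algebr. Geom. {\bf 7} (2020) 377-389

[H] Humphreys, J.: {\it Introduction to Lie algebras and representation theory}. Grad. Texts Math. {\bf 9}, Springer, 1972

[HY] Hwang, J.-M. and Yamaguchi, K.: Characterization of Hermitian symmetric spaces by fundamental forms. Duke Math. J. {\bf 120} (2003) 621-634

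[K] Kostant, B.: Lie algebra cohomology and the generalized Borel-Weil theorem. Ann. Math. {\bf 74} (1961) 329-387

[L1] Landsberg, J. M.: On the infinitesimal rigidity of homogeneous varieties. Compositio Math. {\bf 118} (1999) 189-201

[L2] Landsberg, J. M.: Griffiths-Harris rigidity of compact Hermitian symmetric spaces. J. Differential Geom. {\bf 74} (2006) 395-405

[L3] Landsberg, J. M.: Differential geometry of submanifolds of projective space. arXiv:math/0609507

[LM] Landsberg, J. M. and Manivel, L.: On the projective geometry of rational homogeneous varieties. Comment. Math. Helv. {\bf 78} (2003) 65-100

[LR1] Landsberg, J. M. and Robles, C.: Fubini-Griffiths-Harris rigidity and Lie algebra cohomology. arXiv:0707.3410

[LR2] Landsberg, J. M. and Robles, C.: Fubini-Griffiths-Harris rigidity of homogeneous varieties. arXiv:1104.3091

[Lu] Luna, D.: Slices \'etales. M\'em. Soc. Math. France {\bf 33} (1973) 81-105

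[SYY] Sasaki, T., Yamaguchi, K. and Yoshida, M.: On the rigidity of differential systems modelled on Hermitian symmetric spaces and disproofs of a conjecture concerning modular interpretations of configuration spaces. Adv. Stud. Pure Math. {\bf 25} (1997) 318-354

[S] Se-ashi, Y.: On differential invariants of integrable finite type linear differential equations. Hokkaido Math. J. {\bf 17} (1988) 151-195

\end{document}
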